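\documentclass[runningheads,envcountsame]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\Top}{\mathbf{Top}}
\newcommand{\RelPsh}{\mathbf{RelPsh}}
\newcommand{\oi}[2]{\mathopen{]}#1,#2\mathclose{[}}
\newcommand{\eps}{\varepsilon}
\newcommand{\To}{\Rightarrow}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\ess}{\mathrm{ess}}
\newcommand{\cv}{\mathrm{cv}}

\begin{document}

\title{Blowups of relational precubical sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The blowup of a directed space is the universal directed $n$-manifold locally embedded in it. Chamoun and Mimram proved that, for an ordinary precubical set of dimension $n$ having a locally ordered realization, the space underlying the blowup is the realization of a relational precubical set. We find the exact range of this phenomenon. To every relational precubical set $P$ we associate another one, characterized by a combinatorial universal property, whose directed realization is the blowup of that of $P$ if and only if $P$ has dimension at most $n$. In higher dimension the blowup is not homeomorphic to any realization, but an intrinsically defined part of it, the essential blowup, always is. We prove corresponding results for locally ordered spaces, after constructing a locally ordered realization of every relational precubical set. We also show that no cocontinuous realization of relational precubical sets in topological spaces can both preserve monomorphisms and extend the classical one.
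\end{abstract}

\section{Introduction}

\paragraph{Relational precubical sets.}
A precubical set describes a space by listing cubes and giving each of them one face in each position. In concurrency theory, an $m$-cube stands for $m$ independent actions, and the executions are the paths along which no coordinate decreases. In a \emph{relational} precubical set the face maps become relations, so that a face may be absent or may occur several times. Chamoun and Mimram~\cite{CM} realize such an object $P$ as a space $|P|$, by gluing open cubes along their incidences. This space need not be Hausdorff: an edge with two targets gives an interval with a doubled endpoint.

\paragraph{Blowup.}
Spaces of this kind arise when one turns a model of a program into a manifold. The $n$-\emph{blowup} $\Bl X$ of a directed space $X$ has one point for each germ of a directed copy of $\R^n$ in $X$. For instance, the $1$-blowup of a graph replaces a vertex having $p$ incoming and $p'$ outgoing edges by $pp'$ vertices, so it is naturally a relational graph.

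The main geometric theorem of~\cite[\S7]{CM} generalizes this observation. It states that if $P$ is an ordinary precubical set of maximal dimension $n$, then the space underlying the blowup of its locally ordered realization is $|\tilde P|$, for an explicit relational precubical set $\tilde P$. This statement is restricted in four ways. Its input is ordinary although its output is relational. The locally ordered realization is assumed to exist~\cite[\S2.4]{CH}. Only the topologies are compared. Finally, the dimension is prescribed.

\paragraph{The range of the comparison.}
One would like an isomorphism $|\tilde P|\cong\Bl|P|$ of directed spaces for all $P$. We show that the first three restrictions can be removed, and that an upper bound on the dimension is necessary. In the following, $P$ is any relational precubical set, or more generally any \emph{relational family} of cubes, with no finiteness assumption.
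\begin{itemize}
\item We define $\tilde P$ and characterize it by a combinatorial universal property (Theorem~\ref{th:universal}).
\item If $\dim P\le n$, then $|\tilde P|\cong\Bl|P|$ as directed spaces. If $\dim P>n$, then $\Bl|P|$ is not even homeomorphic to a realization, so no other definition of $\tilde P$ could do better (Theorem~\ref{th:main}).
\item If one keeps only the copies of $\R^n$ whose interior in $|P|$ is dense in them, then blowup commutes with realization in \emph{every} dimension (same theorem).
\item Every $P$ has a locally ordered realization, and the last two results hold for it once $\tilde P$ is cut down by a combinatorial convexity condition (Theorem~\ref{th:lo}). For ordinary precubical sets, self-linked or not, this condition is automatic (Proposition~\ref{prop:ordinary}).
\end{itemize}
The main step is a rigidity theorem: a directed copy of $\R^n$ in the $n$-skeleton of $|P|$ is locally a grid of cubes. Compact sets need not be closed here, and cubes do not come with their faces. We therefore first recover the faces from the copy of $\R^n$ itself, and then recognize the grid from joins and meets with its center.

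\paragraph{Previous work.}
Haucourt introduced blowups for products of graphs~\cite{Hau}. Chamoun and Haucourt~\cite{CH} extended them to locally ordered spaces, and Section~\ref{sec:prelim} transposes their construction to directed spaces. They also proved the rigidity theorem for ordinary precubical sets having a locally ordered realization. This is the geometric input of~\cite{CM}; our proof does not use it. Locally ordered realizations are known to exist for non-self-linked precubical sets~\cite{FRG}, and a more general existence result of Haucourt is announced in~\cite[\S2.4]{CH}. Our construction uses the length of directed paths, as in Raussen's work~\cite{Rau}, and the combinatorial paths of higher dimensional automata~\cite{vG}.

The idea of assembling a blowup from bricks is due to~\cite{CM}, and our corners are the elements of the positive neighborhoods considered there. More recently, Chamoun~\cite{Cha} defined a blowup of arbitrary relational precubical sets as a coreflection, in order to obtain a combinatorial universal property. His construction does not compute the geometric blowup in general (Example~\ref{ex:torus}). Ours is a coreflection for a smaller class of morphisms, and does compute it.

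\paragraph{Plan of the paper.}
After defining the blowup of a directed space (Section~\ref{sec:prelim}), we describe the realization of relational families and show that it has no cocontinuous substitute on relational precubical sets (Section~\ref{sec:real}). We then study its local structure (Section~\ref{sec:fans}) and prove the rigidity theorem (Section~\ref{sec:rigid}). The comparison with the combinatorial blowup is carried out for directed spaces (Section~\ref{sec:blowup}) and for locally ordered spaces (Section~\ref{sec:lo}). Three topological lemmas are proved in Appendix~\ref{sec:top}.

\section{Preliminaries: some directed topology}\label{sec:prelim}

An integer $n\ge1$ is fixed throughout. We give $\R^m$ the product order and the maximum norm, and call a path \emph{monotone} when it is nondecreasing. We use invariance of domain~\cite[Theorem 2B.3]{Hat}: a continuous injection from an open subset of $\R^n$ to $\R^n$ is open. In particular, no nonempty open subset of $\R^n$ injects continuously into $\R^m$ when $m<n$.

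A \emph{directed space}~\cite{Gra} is a topological space with a set of \emph{directed paths}, containing the constant paths and closed under concatenation and under precomposition with nondecreasing continuous maps $[0,1]\to[0,1]$. Being directed is thus a local property of a path. Morphisms are the continuous maps preserving directed paths, and the resulting category is cocomplete. A subspace is directed by the directed paths that it contains, and $\R^m$ by the monotone paths.

A \emph{chart} of a directed space $X$ is a subspace, not necessarily open, which is isomorphic to an open subset of $\R^n$. The space $X$ is \emph{euclidean} if it is covered by open charts. A morphism is a \emph{local embedding} if every point has an open neighborhood which is mapped isomorphically onto a subspace.

\begin{definition}\label{def:bl}
The points of the \emph{blowup} $\Bl X$ are the germs $A_x$ of charts $A$ at points $x\in A$. The sets $[A]=\{A_x\mid x\in A\}$ form a base of its topology. A path is directed when its image under the projection $A_x\mapsto x$ is.
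\end{definition}
The points at which two charts have the same germ form an open subset of each. Hence the sets $[A]$ do form a base, and the projection restricts to isomorphisms $[A]\cong A$. So $\Bl X$ is euclidean and the projection is a local embedding.

\begin{proposition}\label{prop:bl}
Every local embedding $\alpha:E\to X$ with $E$ euclidean has a unique continuous lift to $\Bl X$. This lift is a local isomorphism.
\end{proposition}
\begin{proof}
Send $e$ to the germ of $\alpha(U)$ at $\alpha(e)$, where $U\ni e$ is an open chart embedded by $\alpha$. This maps $U$ isomorphically onto $[\alpha(U)]$. If a continuous lift sends $e$ to $A_{\alpha(e)}$, then $\alpha(U)\subseteq A$ for $U$ small. By invariance of domain $\alpha(U)$ is open in $A$, so the two germs agree.\qed
\end{proof}

\begin{definition}
A chart $A$ is \emph{essential} if its interior in $X$ is dense in $A$. The \emph{essential blowup} $\Bl^{\ess}X$ is the union of the open sets $[A]$ with $A$ essential.
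\end{definition}

\section{Realizing relational families}\label{sec:real}

A morphism $f:k\to m$ of the cube category $\square$ is a word of length $m$ on $\{-,0,+\}$ with $k$ zeros. We also write $f:\R^k\to\R^m$ for the affine map which puts its arguments at the zeros, $0$ at each letter $-$, and $1$ at each letter $+$. Its linear part is $\vec f$. A factorization $f=h\circ g$ amounts to a choice of nonzero letters of $f$: the word $h$ retains these and has zeros elsewhere, and $g$ is obtained by deleting them.

\begin{definition}[\cite{CM}]
A \emph{relational family} $P$ consists of sets $P(m)$ of \emph{$m$-cubes} and, for each $f:k\to m$, a relation $a\to_f c$ between $m$-cubes and $k$-cubes, read ``$c$ is an $f$-face of $a$''. Morphisms preserve dimensions and relations. It is a \emph{relational precubical set} if $\to_{\id}$ is reflexive and $a\to_h b\to_g c$ implies $a\to_{h\circ g}c$. It is \emph{ordinary} if moreover all relations are functions.
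\end{definition}

For $f:k\to m$, consider the subspace
\[
C_f=\oi01^m\cup f(\oi01^k)\subseteq\R^m .
\]
The \emph{realization} $|P|$ is the directed space obtained from one open cube for each cube of $P$ by gluing a copy of $C_f$, for each relation $a\to_f c$, to the open cubes of $a$ and $c$. Its underlying space is the geometric realization of~\cite[\S6]{CM}. For ordinary $P$ it is the classical realization, directed by the cubewise monotone paths.

Since $C_{\id}$ is a single open cube, cubes related by identities are identified in $|P|$. We perform this identification in $P$, which does not change $|P|$, and \emph{assume from now on that $\to_{\id}$ is equality}. The identification may destroy transitivity, which is one reason to work with families. We write $a\To_f c$ when there is a chain of relations from $a$ to $c$ with composite $f$.

The points of $|P|$ are now the pairs $(a,z)$ with $z\in\oi01^{\dim a}$. We call the maps $C_f\to|P|$ \emph{pieces}. A set is open when its preimage in every piece is open. A path is directed when it is a finite concatenation of \emph{elementary} paths, that is, of images of monotone paths in pieces. If a monotone path in $C_f$ meets both cubes, then either $f$ has no $+$ and the path leaves the face once and for all, or $f$ has no $-$ and the path ends in the face.

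Let $Z$ be the precubical set with one cube in each dimension. The projection $\pi:|P|\to|Z|$ is continuous, and $|Z|$ is Hausdorff, being a CW complex. In particular, open cubes are embedded in $|P|$. The \emph{$n$-skeleton} is the union of the cubes of dimension at most $n$; it is closed.

If $a\to_h b$ and $z\to h(s)$, then $(a,z)\to(b,s)$. The following lemma, proved in Appendix~\ref{sec:top}, completes this observation.

\begin{lemma}\label{lem:limits}
Let $y=(b,s)\in|P|$.
\begin{enumerate}
\item[(a)] If $a\To_h b$, every neighborhood of $y$ contains points $(a,z)$ with $z$ arbitrarily close to $h(s)$.
\item[(b)] Every sequence converging to $y$ has a subsequence $(a,z_j)$ with $a\to_h b$ and $z_j\to h(s)$, for some $a$ and $h$.
\end{enumerate}
\end{lemma}

This realization is cocontinuous on relational families, but not on the category $\RelPsh(\square)$ of relational precubical sets. On that category, \cite[\S5.2]{CM} gives a cocontinuous \emph{sequential} realization, which does not extend the classical one. It is the realization of the family obtained by forgetting the relations of codimension at least two, so our results apply to it too. We first show that the choice between the two properties cannot be avoided.

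\begin{theorem}\label{th:nogo}
No cocontinuous functor $F:\RelPsh(\square)\to\Top$ sends monomorphisms to injective maps and restricts, up to natural isomorphism, to the classical realization of ordinary precubical sets.
\end{theorem}
\begin{proof}
Let $Q$ be the standard square, with $2$-cube $c$ and initial vertex $v$, so that $F(Q)=[0,1]^2$. For each edge $e$, let $Q_e$ consist of $c$, $e$ and the relation between them. Then $Q$ is the colimit of its boundary $\partial Q$ and the four $Q_e$, glued along $\{c\}$ and the $\{e\}$. Indeed, the relations between $c$ and the vertices follow by transitivity. So $F(Q)$ has the final topology for the maps from $F(\partial Q)$ and the $F(Q_e)$.

Since $Q_e\sqcup\{v\}\to Q$ is a monomorphism, the image of $F(Q_e)$ avoids the origin. Let $D=\{(1/j,1/j)\mid j\ge2\}$. Its preimage in $F(Q_e)$ equals that of its closure, and its preimage in $F(\partial Q)$ is empty. Hence $D$ is closed in $[0,1]^2$, which is false.\qed
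\end{proof}
The hypothesis on monomorphisms is needed. The inclusion of ordinary precubical sets is fully faithful and has a left adjoint~\cite[\S4]{CM}, and composing this adjoint with the classical realization gives a cocontinuous extension.

\section{Fans and bricks}\label{sec:fans}

\subsection{Stars}
Fix a $k$-cube $c$ and a point $q=(c,t)$. A \emph{corner} at $c$ is a pair $(a,f)$ with $a\To_f c$. Let $r(q)$ be the minimum of $1/2$ and of the numbers $t_l/2$ and $(1-t_l)/2$. For $0<\eps\le r(q)$ and $f:k\to m$, put
\[
O_f=\{u\in\R^m\mid \|u\|<\eps,\ u_i>0\text{ if }f_i=-,\ u_i<0\text{ if }f_i=+\},
\]
and define $\bar O_f$ by making the two sign conditions weak. The \emph{cell} of a corner $(a,f)$ is the set of points
\[
[a,f,u]=(a,f(t)+u),\qquad u\in O_f .
\]
We call the $u_i$ the \emph{coordinates} of this point at $q$, and those with $f_i=0$ \emph{tangential}. By the choice of $r(q)$, the vector $f(t)+u$ determines $f$. Thus the cells are disjoint, and each is open in its cube.

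The \emph{cone} $S_\eps(q)$ of a set $S$ of corners is the union of their cells. The \emph{star} $\St_\eps(q)$ is the cone of all the corners. If $x=[b,g,v]$ lies in it and $\delta$ is small, then $\St_\delta(x)\subseteq\St_\eps(q)$, and
\begin{equation}\label{eq:change}
\text{the point $[a,h,w]$ at $x$ is the point $[a,h\circ g,\vec h(v)+w]$ at $q$.}
\end{equation}
It follows that stars are open, and that the \emph{norm} $\|u\|$ and the \emph{height} $H=\sum_i u_i$ are continuous on them. The norm vanishes only at $q$. Apart from $c$, the star meets only cubes of dimension greater than $k$.

\subsection{Fans}
\begin{definition}
A \emph{fan} at $c$ is a nonempty set $S$ of corners with the following property. For each $(a,f)\in S$ and each factorization $f=h\circ g$, there is exactly one $(b,g)\in S$ with $a\To_h b$, and it satisfies $a\to_h b$. We call it the \emph{$h$-face} of $(a,f)$.
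\end{definition}
A face of a face is a face, and every fan contains $(c,\id)$. Each $(a,f)\in S$ has a \emph{characteristic map}
\[
\xi_{a,f}:\bar O_f\to S_\eps(q),\qquad \xi_{a,f}(\vec h(v))=[b,g,v],
\]
where $f=h\circ g$, $v\in O_g$ and $(b,g)$ is the $h$-face. These maps satisfy $\xi_{a,f}\circ\vec h=\xi_{b,g}$. The next lemma is proved in Appendix~\ref{sec:top}.

\begin{lemma}\label{lem:paths}
The characteristic maps are morphisms of directed spaces. Every directed path in the cone of a fan is a finite concatenation of images of monotone paths under characteristic maps.
\end{lemma}

The \emph{box} of $x=\xi_{a,f}(u)$ is the set of points $\xi_{a,f}(u')$ such that each $u'_i$ lies between $0$ and $u_i$, inclusively. Such a point is a \emph{raising} of $x$ if $u'\ge u$, and a \emph{lowering} if $u'\le u$. We write $x^+$ and $x^-$ for the points given by $u'=\max(u,0)$ and $u'=\min(u,0)$. We define
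\[
x\le y\quad\text{if some raising of $x$ is a lowering of $y$.}
\]
This relation does not depend on $\eps$.

\begin{lemma}\label{lem:order}
In the cone of a fan:
\begin{enumerate}
\item[(a)] $x\le y$ if and only if the cone contains a directed path from $x$ to $y$, which can then be chosen in the union of their boxes;
\item[(b)] $\le$ is a partial order, and $H$ is strictly increasing;
\item[(c)] $x\ge q$ if and only if the coordinates of $x$ are nonnegative, and then the interval $[q,x]$ is the box of $x$; dually for $x\le q$;
\item[(d)] $x^+=x\vee q$ and $x^-=x\wedge q$.
\end{enumerate}
\end{lemma}
\begin{proof}
Raisings compose, and so do lowerings. A lowering $z_1$ and a raising $z_2$ of the same point change disjoint sets of coordinates. Performing both changes gives a raising of $z_1$ which is a lowering of $z_2$. Hence $\le$ is transitive. A nontrivial raising increases $H$ and a nontrivial lowering decreases it, which gives (b).

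If $x\le y$, two segments form the path required in (a). Conversely, if $u\le v$ in $\bar O_f$, the coordinatewise median of $u$, $v$ and $0$ witnesses $\xi_{a,f}(u)\le\xi_{a,f}(v)$. We conclude by Lemma~\ref{lem:paths} and transitivity.

A point with nonnegative coordinates is its own only raising, which gives (c). Clearly $x^+$ is above $x$ and $q$. If $y$ is also above both, a witness of $x\le y$ has nonnegative coordinates and is a raising of $x$. It is therefore $x^+$, so $x^+\le y$. The case of $x^-$ is dual.\qed
\end{proof}

\subsection{Bricks}
A \emph{ray} of a fan is a corner in it whose word has exactly one nonzero letter. Each nonzero letter of a corner of the fan has a ray, namely the face obtained by deleting the other nonzero letters.

\begin{definition}
A fan $S$ at a $k$-cube, with $k\le n$, is a \emph{brick} if its rays can be listed without repetition as $\rho_j^\sigma$, for $k<j\le n$ and $\sigma\in\{-,+\}$, so that:
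\begin{enumerate}
\item the nonzero letter of $\rho_j^\sigma$ is $\sigma$;
\item distinct nonzero letters of a corner have rays with distinct indices $j$;
\item every set of rays with distinct indices is the set of rays of exactly one corner.
\end{enumerate}
\end{definition}
A brick thus has $3^{n-k}$ corners. Define $\kappa:S_\eps(q)\to\oi{-\eps}{\eps}^n$ as follows. The first $k$ entries of $\kappa[a,f,u]$ are the tangential coordinates. For $j>k$, the $j$-th entry is $u_i$ if the letter $i$ has a ray of index $j$, and is $0$ if there is no such letter.

\begin{proposition}\label{prop:kappa}
For a brick, $\kappa$ is an isomorphism of directed spaces and of posets.
\end{proposition}
\begin{proof}
By definition of a brick, $\kappa$ is bijective. Each $\kappa\circ\xi_{a,f}$ permutes coordinates and inserts zeros. The images of these maps form a finite closed cover of $\oi{-\eps}{\eps}^n$, and every monotone path is a finite concatenation of paths lying in members of this cover. By Lemma~\ref{lem:paths}, $\kappa^{-1}$ is a morphism and $\kappa$ preserves directed paths.

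For continuity, let $x=[b,g,v]$, and let $y$ be a point of the cone in $\St_\delta(x)$. By~\eqref{eq:change}, $y=[a,h\circ g,\vec h(v)+w]$ with $a\To_h b$ and $\|w\|<\delta$. Then $(b,g)$ is the $h$-face of $(a,h\circ g)$, so $\|\kappa(x)-\kappa(y)\|<\delta$. The claim on orders follows from Lemma~\ref{lem:order}(a).\qed
\end{proof}

\section{Rigidity of charts}\label{sec:rigid}

We now prove a converse of Proposition~\ref{prop:kappa}. The first step uses only the topology, and is proved in Appendix~\ref{sec:top}. The second step uses the order.

\begin{lemma}\label{lem:fan}
Let $A$ be a subspace of the $n$-skeleton of $|P|$ which is homeomorphic to an open subset of $\R^n$. The points of $A$ lying in $n$-cubes are dense in $A$. For each $q=(c,t)\in A$, there is a fan $S$ at $c$ whose cones $S_\delta(q)$, for $\delta$ small, form a basis of open neighborhoods of $q$ in $A$.
\end{lemma}

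\begin{lemma}\label{lem:brick}
Let $S$ be a fan, and let $W\ni0$ be open in $\R^n$. If a homeomorphism $\varphi:W\to S_\eps(q)$ with $\varphi(0)=q$ is an isomorphism of posets, then $S$ is a brick.
\end{lemma}
\begin{proof}
Choose $V=\oi{-\eta}{\eta}^n\subseteq W$. An \emph{orthant} is the set of points of one cell whose coordinates have prescribed signs, zero being allowed. Its \emph{rank} is the number of nonzero coordinates. Every orthant has $q$ in its closure, so it meets $\varphi(V)$.

We call the orthants of rank one \emph{half-lines}. There are $2k$ tangential ones, contained in $c$, and one for each ray. Each nonzero coordinate of a point $x$ gives a half-line, by setting the other coordinates to zero. The set $L(x)$ of these half-lines depends only on the orthant of $x$. It is the set of half-lines meeting the box of $x$.

\emph{Half-lines correspond to half-axes.}
For $x>q$, the interval $[q,x]$ is a chain if and only if $x$ has rank one. Indeed, in higher rank the box of $x$ contains distinct points of equal height. Likewise, for $w>0$ in $V$, the interval $[0,w]$ is a chain if and only if $w$ is on an axis. Two points of positive half-lines are comparable exactly when they lie on the same half-line, and the same is true of half-axes. Hence $\varphi$ induces a bijection between positive half-axes and positive half-lines, and dually for negative ones. We accordingly name the half-lines $(i,\pm)$, and call $i\in\{1,\dots,n\}$ their \emph{axis}.

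\emph{The half-lines of a point have distinct axes.}
Let $w\in V$ and $x=\varphi(w)$. By Lemma~\ref{lem:order}(c) and~(d), the box of $x^+$ is $\varphi([0,\max(w,0)])$. So the positive half-lines in $L(x)$ are the $(i,+)$ with $w_i>0$. Let $d'$ be their number, and $d\ge d'$ the number of positive coordinates of $x$. The box of $x^+$ is homeomorphic to $[0,1]^{d'}$ and contains a continuous injective image of $\oi01^d$. Hence $d=d'$. Together with the dual statement, this gives
\begin{equation}\label{eq:L}
L(x)=\{(i,\operatorname{sign}w_i)\mid w_i\ne0\},\qquad \operatorname{rank}x=\#L(x).
\end{equation}
Thus distinct nonzero coordinates give half-lines with distinct axes.

\emph{An orthant is determined by its half-lines.}
Let $V_s$ be the set of points of $V$ with a given sign vector $s$. It is nonempty and connected, and the rank is constant on $\varphi(V_s)$ by~\eqref{eq:L}. By~\eqref{eq:change}, a point close to $x$ and of the same rank lies in the orthant of $x$. So $\varphi(V_s)$ lies in a single orthant. Since every orthant meets $\varphi(V)$, each set of half-lines with distinct axes is the set $L$ of exactly one orthant.

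\emph{Removing the tangential directions.}
Let $(a,f)$ be the corner of an orthant of rank $n$. Its cell contains an orthant of rank $\dim a$, so $\dim a=n$, and in particular $k\le n$. The nonzero letters of $f$ give half-lines occupying a set $J$ of $n-k$ axes. Whatever nonzero signs we give to the $k$ tangential coordinates, their half-lines must occupy the other $k$ axes. So the $2k$ tangential half-lines are exactly those whose axis is outside $J$.

The rays therefore correspond to the half-lines with axis in $J$, the letter $-$ corresponding to the positive direction. The corners correspond to the orthants whose tangential coordinates vanish, that is, to those having no tangential half-line. The two previous steps now give the axioms of a brick.\qed
\end{proof}

\begin{theorem}\label{th:rigid}
Let $A$ be a chart of $|P|$ contained in the $n$-skeleton, and let $q=(c,t)\in A$. There is a unique brick $S$ at $c$ whose cone has the same germ at $q$ as $A$.
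\end{theorem}
\begin{proof}
Let $\varphi$ be an isomorphism from an open subset of $\R^n$ to $A$, with $\varphi(0)=q$, and let $S$ be given by Lemma~\ref{lem:fan}. Choose $\eps$, then $V=\oi{-\eta}{\eta}^n$, then $\delta$, so that
\[
S_\delta(q)\subseteq\varphi(V)\subseteq S_\eps(q)\subseteq A .
\]
Let $x,y\in S_\delta(q)$. If $\varphi^{-1}(x)\le\varphi^{-1}(y)$, the segment between these points gives a directed path in $S_\eps(q)$, so $x\le y$. If $x\le y$, there is a directed path in $S_\delta(q)$, so $\varphi^{-1}(x)\le\varphi^{-1}(y)$. By Lemma~\ref{lem:brick}, $S$ is a brick.

The germ determines $S$: a corner belongs to $S$ if and only if $q$ is in the closure of the intersection of its cell with $A$.\qed
\end{proof}

\section{Comparing the two blowups}\label{sec:blowup}

\subsection{The combinatorial blowup}
For a brick $S$ at $c$ and $(b,g)\in S$, put
\[
S/(b,g)=\{(a,h)\mid (a,h\circ g)\in S\text{ and its $h$-face is }(b,g)\}.
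\]
Its elements correspond to the corners of $S$ whose rays include those of $(b,g)$. It is a brick at $b$, with faces computed in $S$, and with rays indexed by the indices that $(b,g)$ does not use. Since a face of a face is a face,
\begin{equation}\label{eq:quot}
(S/(b,g))/(a,h)=S/(a,h\circ g)\qquad\text{for }(a,h)\in S/(b,g).
\end{equation}

\begin{definition}
The \emph{combinatorial blowup} $\tilde P$ has as $k$-cubes the pairs $(c,S)$, where $c\in P(k)$ and $S$ is a brick at $c$. Its relations are
\[
(b,T)\to_g(c,S)\quad\text{if}\quad (b,g)\in S\text{ and }T=S/(b,g).
\]
We write $\beta:\tilde P\to P$ for the projection.
\end{definition}
By~\eqref{eq:quot}, $\tilde P$ is a relational precubical set. The corners at $(c,S)$ are the pairs $((b,S/(b,g)),g)$ with $(b,g)\in S$. Again by~\eqref{eq:quot}, the face relations between them are exactly those of $S$. Therefore
\begin{equation}\label{eq:corners}
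\text{the corners at $(c,S)$ form a brick, which $\beta$ maps isomorphically onto $S$.}
\end{equation}

Call a family \emph{euclidean} if the set of all corners at each cube is a brick. Call a morphism $\alpha:E\to P$ a \emph{local embedding} if, for each cube $e$ of $E$:
\begin{itemize}
\item the map $(a,f)\mapsto(\alpha(a),f)$ is injective on the corners at $e$;
\item for corners $(a,h\circ g)$ and $(b,g)$ at $e$, if $\alpha(a)\To_h\alpha(b)$ then $a\To_h b$.
\end{itemize}
For $E$ euclidean and $P$ ordinary, the second condition follows from the first, which is the condition used in~\cite{CM}.

\begin{theorem}\label{th:universal}
The family $\tilde P$ is euclidean and $\beta$ is a local embedding. Every local embedding $\alpha:E\to P$ with $E$ euclidean factors uniquely through $\beta$, and the factorization is a local embedding.
\end{theorem}
\begin{proof}
The first sentence follows from~\eqref{eq:corners}. Let $S_e$ be the image under $\alpha$ of the corners at $e$. The two conditions on $\alpha$ make it a brick at $\alpha(e)$. If $b\to_g e$, then $S_b\subseteq S_e/(\alpha(b),g)$, and equality holds because both sets have $3^{n-\dim b}$ elements. Hence $e\mapsto(\alpha(e),S_e)$ is a morphism. It is a local embedding because its composite with $\beta$ is one.

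If a factorization sends $e$ to $(\alpha(e),S)$, then $S_e\subseteq S$ by~\eqref{eq:corners}. The same count gives $S_e=S$.\qed
\end{proof}

\begin{remark}
For ordinary $P$, our bricks are the euclidean bricks of~\cite[\S7]{CM}, together with their local embedding into $P$. There, a brick is recorded by its image. This can lose information for self-linked precubical sets. Take $n=2$, and let $P$ consist of two tori, each made of one square, glued along their common vertex and two edges. There are $16$ bricks at the vertex, since each quadrant can use either square. The two checkerboard bricks both have image $P$.
\end{remark}

\begin{example}\label{ex:torus}
Let $n=2$, and let $P$ be the ordinary precubical set with one vertex, one edge and one square. Only two corners at the vertex have dimension one, so there is no brick there. At the edge, a brick is the choice of a lower side and an upper side of the square. So $\tilde P$ has one square, four edges and no vertex, and by the next theorem it realizes the geometric blowup. The coreflection of~\cite{Cha} gives a torus instead~\cite[Example 27]{Cha}.
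\end{example}

\subsection{The comparison theorem}
By~\eqref{eq:corners} and Proposition~\ref{prop:kappa}, the map $|\beta|$ sends the star of $((c,S),t)$ isomorphically onto the chart $S_\eps(c,t)$. So $|\tilde P|$ is euclidean and $|\beta|$ is a local embedding. Proposition~\ref{prop:bl} gives a lift
\[
\theta:|\tilde P|\to\Bl|P|,
\]
which sends $((c,S),t)$ to the germ of the cone of $S$ at $(c,t)$.

Call a subfamily \emph{open} if it contains every cube having a face in it, and all the relations between its cubes. Its realization is then an open subspace. Call a brick \emph{essential} if no $n$-cube occurring in it is a face of a cube of higher dimension in $P$. Essential bricks form an open subfamily $\tilde P^{\ess}$ of $\tilde P$.

\begin{theorem}\label{th:main}
Let $P$ be any relational family.
\begin{enumerate}
\item The map $\theta$ is an isomorphism of directed spaces onto the open subspace of $\Bl|P|$ formed by the germs of charts contained in the $n$-skeleton.
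\item If $\dim P\le n$, then $\theta:|\tilde P|\to\Bl|P|$ is an isomorphism. Otherwise, $\Bl|P|$ is not homeomorphic to the realization of any relational family.
\item In all cases, $\theta$ restricts to an isomorphism $|\tilde P^{\ess}|\cong\Bl^{\ess}|P|$.
\end{enumerate}
\end{theorem}
\begin{proof}
1. The map $\theta$ is a local isomorphism by Proposition~\ref{prop:bl}. By Theorem~\ref{th:rigid}, it is injective and has the stated image.

2. The first claim follows from 1. For the second, say that a point is \emph{separated} if it and any other point have disjoint neighborhoods.

Suppose that a realization $|Q|$ is locally homeomorphic to $\R^n$. Then $\dim Q\le n$ by invariance of domain. So the $n$-cubes are open, and their union is dense by Lemma~\ref{lem:fan}. A point $x$ of an $n$-cube is separated: another point either has a different image under $\pi$, or lies in a different $n$-cube. Hence separated points are dense in $|Q|$.

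Now suppose that $P$ has a cube of dimension $m>n$. Inside it, consider the chart $A=\oi01^n\times\{1/2\}^{m-n}$. For $p\in A$, put
\[
A'=\bigl\{\bigl(z,\ \tfrac12+\tfrac12\max(0,z_1-p_1),\ \tfrac12,\dots,\tfrac12\bigr)\bigm| z\in\oi01^n\bigr\}.
\]
This is a chart, being the graph of a continuous nondecreasing map. The germs of $A$ and $A'$ differ at $p$, but agree at all their points $y$ with $y_1<p_1$. So $A_p$ and $A'_p$ have no disjoint neighborhoods. The nonempty open set $[A]$ thus contains no separated point. Since $\Bl|P|$ is locally homeomorphic to $\R^n$, it is not a realization.

3. Let $A$ be an essential chart. If $x$ is interior to $A$, then $A$ contains a nonempty open subset of the cube of $x$, so this cube has dimension at most $n$. The $n$-skeleton is closed, hence contains $A$. By Theorem~\ref{th:rigid}, $A$ is locally the cone of a brick. Each $n$-dimensional cell of a small such cone is open in $A$, so it contains an interior point of $A$. If its cube were a face of a higher cube, then $A$ would meet that cube by Lemma~\ref{lem:limits}(a), which is impossible. So the brick is essential.

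Conversely, the $n$-dimensional cells of an essential brick are open in $|P|$ and dense in its cone. So this cone is an essential chart.\qed
\end{proof}

\begin{corollary}
A relational family $P$ is euclidean if and only if $|P|$ is euclidean.
\end{corollary}
\begin{proof}
One direction is Proposition~\ref{prop:kappa}. If $|P|$ is euclidean, then $\dim P\le n$, and by Theorem~\ref{th:rigid} the cone of some brick is a neighborhood of any given point. By Lemma~\ref{lem:limits}(a), this brick contains all the corners.\qed
\end{proof}

\section{Locally ordered realization}\label{sec:lo}

Following~\cite[\S2.3]{CH}, a \emph{locally ordered space} is a space with an \emph{ordered base}. This is a collection of posets whose underlying sets form a base, such that each point of $B\cap B'$ lies in a member $B''\subseteq B\cap B'$ which is a subposet of both. Its blowup $\Bl_{\lo}$, constructed in~\cite[\S4]{CH}, is as in Definition~\ref{def:bl}. A chart is now a subspace which is locally isomorphic, as an ordered topological space, to an open subset of $\R^n$, and the orders are pulled back along the projection. The essential part $\Bl^{\ess}_{\lo}$ is defined as before.

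\subsection{Short paths}
The map $\tau:|P|\to\R/\mathbb Z$ given by $\tau(a,z)=\sum_i z_i$ is continuous. The \emph{length} of a directed path is the increase of a continuous lift of $\tau$ along it. It is positive unless the path is constant. Write $x\preceq y$ if there is a directed path of length less than $1/2$ from $x$ to $y$.

Let $B$ be an open set such that $\tau(B)$ lies in an open arc of length $1/4$, and lift $\tau$ accordingly on $B$. A path witnessing $x\preceq y$ for $x,y\in B$ has length equal to the difference of the lifts, hence less than $1/4$. So $\preceq$ is a partial order on $B$. These posets form an ordered base, since their orders are restrictions of a single relation.

\begin{definition}
The \emph{locally ordered realization} $|P|_{\lo}$ is the space $|P|$ with this ordered base.
\end{definition}
This is functorial in $P$, since morphisms preserve directed paths and $\tau$. On a star, $H$ lifts $\tau$ up to a constant. For $q=(c,t)$ and $\delta=r(q)/4$, the open set
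\[
N(q)=\{x\in\St_\delta(q)\mid |H(x)|<\delta\}
\]
belongs to the ordered base. On $N(q)$, the order $\le$ of any fan implies $\preceq$.

The converse may fail, because a short path can leave the fan. To describe such paths, consider all pairs $(a,f)$ with $f:k\to\dim a$, whether or not they are corners at $c$. A \emph{step} from $(a,f)$ to $(b,g)$ is one of the following:
\begin{itemize}
\item a relation $a\to_h b$ with $f=h\circ g$, where $h$ has no letter $-$;
\item a relation $b\to_h a$ with $g=h\circ f$, where $h$ has no letter $+$.
\end{itemize}
A step thus deletes letters $+$ or inserts letters $-$. A \emph{zigzag} is a finite sequence of steps. It \emph{matches} each surviving letter of its first word with a letter of its last word. All letters $0$ and $-$ of the first word are matched, as are all letters $0$ and $+$ of the last.

\begin{lemma}\label{lem:zigzag}
Let $x=[a,f,u]$ and $y=[b,g,v]$ lie in $N(q)$. Then $x\preceq y$ if and only if there is a zigzag from $(a,f)$ to $(b,g)$ such that $u_i\le v_j$ whenever $i$ is matched with $j$.
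\end{lemma}
\begin{proof}
A path witnessing $x\preceq y$ has length $H(y)-H(x)<2\delta$. Follow the cube coordinates along it. Each one comes from $x$ or is created with value $0$, and it increases by less than $2\delta$. Label it by its letter in $f$ in the first case, and by $-$ in the second. Since $3\delta<r(q)$, only those labelled $+$ can reach $1$. So each change of cube is a step. The final word is $g$, because it is determined by the coordinates of $y$. The inequalities hold by monotonicity.

Conversely, perform the steps of the zigzag at distinct times in $\oi01$. Let the coordinate of each letter vary linearly during its lifetime. It starts at $u_i$, or at $0$ if the letter is inserted, and ends at $v_j$, or at $0$ if the letter is deleted. This gives a directed path of length $H(y)-H(x)<1/2$.\qed
\end{proof}

\subsection{Convex bricks}
\begin{definition}
A brick is \emph{convex} if, for every zigzag between two of its corners, matched nonzero letters have the same ray.
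\end{definition}
Composing all words with $g$ turns a zigzag between corners of $S/(b,g)$ into a zigzag between corners of $S$. So $S/(b,g)$ is convex when $S$ is, and the convex bricks form an open subfamily $\tilde P^{\cv}$ of $\tilde P$.

\begin{example}
Take four open squares around a vertex, with the four edges between them. Add a new edge, without endpoints, which is both a right side of the lower left square and a bottom side of the upper left square. The original brick at the vertex is no longer convex: the zigzag through the new edge matches a vertical direction with a horizontal one.
\end{example}

\begin{lemma}\label{lem:convex}
Let $S$ be a brick at $c$, and let $q=(c,t)$. If $S$ is convex, then $\preceq$ and $\le$ agree on the part of its cone in $N(q)$. Otherwise, they differ on every neighborhood of $q$ in the cone.
\end{lemma}
\begin{proof}
Let $S$ be convex and $x\preceq y$, and apply Lemma~\ref{lem:zigzag}. Tangential coordinates are matched in order. Every positive coordinate of $x$ and every negative coordinate of $y$ is matched, and by convexity matched coordinates occupy the same entry of $\kappa$. Hence $\kappa(x)\le\kappa(y)$, that is, $x\le y$.

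Otherwise, some zigzag from $(a,f)$ to $(b,g)$ matches nonzero letters $i$ and $j$ with different rays. These rays have the same letter, so their indices differ. Take $x=[a,f,u]$ and $y=[b,g,v]$ with zero tangential coordinates, with $|u_i|=|v_j|=2\eta$, and with all other coordinates of absolute value $\eta$. For small $\eta$, Lemma~\ref{lem:zigzag} gives $x\preceq y$. However, $\kappa(x)$ and $\kappa(y)$ are distinct and have the same sum $H(x)=H(y)$ if all letters are matched. In general, $\kappa(x)\le\kappa(y)$ fails in the entry of $i$ if that letter is $-$, and in the entry of $j$ if it is $+$.\qed
\end{proof}

\begin{theorem}\label{th:lo}
For every relational family $P$, the three statements of Theorem~\ref{th:main} hold for locally ordered spaces, with $|{-}|_{\lo}$ and $\Bl_{\lo}$ in place of $|{-}|$ and $\Bl$, and with only convex bricks retained. In particular,
\[
|\tilde P^{\cv}|_{\lo}\cong\Bl_{\lo}|P|_{\lo}\quad\text{if and only if}\quad\dim P\le n .
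\]
\end{theorem}
\begin{proof}
Let $Q$ be an open subfamily of $\tilde P^{\cv}$. For $x,y$ in the neighborhood $N$ of a point $((c,S),t)$ of $|Q|$, Lemma~\ref{lem:convex} and~\eqref{eq:corners} give
\[
x\preceq y\ \Longrightarrow\ |\beta|x\preceq|\beta|y\ \Longrightarrow\ |\beta|x\le|\beta|y\ \Longrightarrow\ x\le y\ \Longrightarrow\ x\preceq y .
\]
So $|\beta|$ maps $N$ isomorphically onto an open part of the cone of $S$, which is a chart by Proposition~\ref{prop:kappa}. Taking germs defines, as before, an injective local isomorphism $|Q|_{\lo}\to\Bl_{\lo}|P|_{\lo}$.

It remains to see that a chart $A$ in the $n$-skeleton is, near any $q\in A$, the cone of a convex brick. By Lemma~\ref{lem:fan}, it is there the cone of a fan $S$. Choose a homeomorphism $\varphi$ from some $V=\oi{-\eta}{\eta}^n$ onto an open neighborhood of $q$ in this cone, contained in $N(q)$, which sends $0$ to $q$ and is an order isomorphism for $\preceq$. We claim that $\preceq$ implies $\le$ on $\varphi(V)$.

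Two points related by $\preceq$ are joined by a $\preceq$-increasing path $\gamma$ in $\varphi(V)$. Let $p=\gamma(s_0)=[b,g,v]$. For $s>s_0$ close to $s_0$, the point $\gamma(s)$ lies in $N(p)$; write it $[a,h,w]$ at $p$. By Lemma~\ref{lem:zigzag} at $p$, we have $w\ge0$. By~\eqref{eq:change},
\[
p=\xi_{a,h\circ g}(\vec h(v))\le\xi_{a,h\circ g}(\vec h(v)+w)=\gamma(s).
\]
Dually, $\gamma(s)\le p$ for $s<s_0$ close to $s_0$. Transitivity and a supremum argument on $[0,1]$ give $\gamma(0)\le\gamma(1)$, which proves the claim.

A smaller cone of $S$ lies in $\varphi(V)$. So $S$ is a brick by Lemma~\ref{lem:brick}, and it is convex by Lemma~\ref{lem:convex}. This proves statement 1.

By Lemma~\ref{lem:zigzag}, $\preceq$ is locally the product order on an open cube. Hence the sets $A$ and $A'$ used for statement 2 are still charts. The rest of the proofs of statements 2 and 3 is unchanged.\qed
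\end{proof}

We finally relate this to the setting of~\cite{CH,CM}. Among other conditions, a locally ordered realization of an ordinary precubical set is required in~\cite[\S2.4]{CH} to have an ordered base with the following property.
\begin{itemize}
\item[$(*)$] In each member $B$, we have $x\le_B y$ if and only if there is a directed path from $x$ to $y$ in $B$.
\end{itemize}

\begin{proposition}\label{prop:ordinary}
Let $P$ be any ordinary precubical set. Then $\tilde P^{\cv}=\tilde P$. Moreover, $|P|$ has an ordered base satisfying $(*)$, and every such base defines the locally ordered space $|P|_{\lo}$.
\end{proposition}
\begin{proof}
Since faces are functions, the set of all corners at $c$ is a fan, and a step starting from a corner at $c$ ends at a corner at $c$. So the path built from a zigzag in Lemma~\ref{lem:zigzag} stays in the star. Hence $\preceq$ agrees on $N(q)$ with the order $\le$ of the star. The order of any brick is a restriction of this order, because boxes are the same in both. By Lemma~\ref{lem:convex}, all bricks are convex.

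Call an open set $W$ with $q\in W\subseteq N(q)$ \emph{solid} if it contains the box of each of its points. Given an open set $O$ with $q\in O\subseteq N(q)$, consider the points of $N(q)$ whose box lies in $O$. By compactness of boxes, they form a set whose preimage under each characteristic map is open. By~\eqref{eq:change}, its preimage in each piece is then open. This set is solid, so solid sets form a base. Ordered by $\preceq$, they satisfy $(*)$ by Lemma~\ref{lem:order}(a).

Now take any ordered base satisfying $(*)$, and a member $B\ni q$. Choose a member $B'$ with $q\in B'\subseteq N(q)$, a member $B''\ni q$ which is a subposet of both, and a solid neighborhood $W\subseteq B''$ of $q$. For $x,y\in W$, if $x\preceq y$ then there is a directed path in $W$, so $x\le_B y$. If $x\le_B y$ then $x\le_{B'}y$, so there is a directed path in the star, and $x\preceq y$. The orders therefore agree near every point.\qed
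\end{proof}
In particular, for every ordinary precubical set of dimension at most $n$, we obtain $|\tilde P|_{\lo}\cong\Bl_{\lo}|P|_{\lo}$. This gives the theorem of~\cite{CM} as an isomorphism of locally ordered spaces, with no existence assumption.

\section{Conclusion}
The $n$-blowup of a realization is again a realization exactly when the dimension is at most $n$, however the faces are missing, repeated or identified. The essential blowup is a realization in every dimension. When $\dim P>n$, we have described only the germs lying in the $n$-skeleton. Theorem~\ref{th:main} shows that no realization can describe the whole space, but it leaves open whether coarser invariants, such as its weak homotopy type, can be computed from $P$. It would also be interesting to find a class of directed maps for which the coreflection of~\cite{Cha} has a geometric universal property.

\begin{thebibliography}{9}
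\bibitem{Cha} Chamoun, Y.: Combinatorial manifolds and Kleene's theorem, homotopically. arXiv:2605.21142 (2026)
\bibitem{CH} Chamoun, Y., Haucourt, E.: Non-Hausdorff manifolds over locally ordered spaces via sheaf theory. arXiv:2505.12087 (2025)
\bibitem{CM} Chamoun, Y., Mimram, S.: Realization of relational presheaves. arXiv:2512.08566 (2025)
\bibitem{FRG} Fajstrup, L., Raussen, M., Goubault, \'E.: Algebraic topology and concurrency. Theoretical Computer Science \textbf{357} (2006)
\bibitem{vG} van Glabbeek, R.J.: On the expressiveness of higher dimensional automata. Theoretical Computer Science \textbf{356} (2006)
\bibitem{Gra} Grandis, M.: Directed Algebraic Topology: Models of Non-Reversible Worlds. Cambridge University Press (2009)
\bibitem{Hat} Hatcher, A.: Algebraic Topology. Cambridge University Press (2002)
\bibitem{Hau} Haucourt, E.: Non-Hausdorff parallelized manifolds over geometric models of conservative programs. Mathematical Structures in Computer Science (2025)
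\bibitem{Rau} Raussen, M.: Trace spaces in a pre-cubical complex. Topology and its Applications \textbf{156} (2009)
\end{thebibliography}

\appendix
\section{Proofs of the topological lemmas}\label{sec:top}

\begin{proof}[of Lemma~\ref{lem:limits}]
For a single relation, (a) is the continuity of the piece. An open neighborhood of $y$ is also a neighborhood of the points so obtained, so (a) follows by induction on the chain.

For (b), let $x_j\to y$. We may assume that $x_j\ne y$ for all $j$. Let $D$ consist of the $x_j$, together with the images in $|P|$ of the limits of subsequences which converge inside a single piece. Since $|Z|$ is Hausdorff, these added points lie in the fiber of $\pi$ through $y$. This fiber meets each piece in at most one point. Hence the preimage of $D$ in a piece consists of the preimages of the $x_j$ and at most one other point, and it contains all its limit points.

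So $D$ is closed, and $y$ is one of the added points. A subsequence therefore converges to $y$ inside one piece. Extracting again, it lies in one of the cubes of that piece, which gives (b).\qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:paths}]
A convergent sequence in $\bar O_f$ splits into finitely many subsequences, each of which $\xi_{a,f}$ sends into a single cell. For each infinite one, the corner of the image of the limit is a face of the corner of that cell. By definition of a fan, the two cubes are directly related, so the subsequence converges in a piece. Hence $\xi_{a,f}$ is continuous.

A monotone path in $\bar O_f$ splits into finitely many paths on which the set of vanishing coordinates is constant, except possibly at one endpoint. Their images are elementary.

Conversely, consider an elementary path in the cone, coming from a relation $a\to_h b$. The times it spends in $a$ and in $b$ form intervals. Since the cells in a cube are open and disjoint, each part lies in a single cell. If both parts are nonempty, then by~\eqref{eq:change} their corners have the form $(a,h\circ g)$ and $(b,g)$, so the second is the $h$-face of the first. In all cases, the path is the image of a monotone path under one characteristic map.\qed
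\end{proof}

\begin{proof}[of Lemma~\ref{lem:fan}]
\emph{Density.} Let $O$ be a nonempty open subset of $A$, and let $x\in O$ lie in a cube of the largest possible dimension $m\le n$. The intersection of $O$ with a star of $x$ lies in that cube. It is open in $A$ and injects continuously into $\R^m$, so $m=n$.

\emph{Choice of the fan.} Using the homeomorphism of $A$ with an open subset of $\R^n$, choose a closed ball $K\subseteq A\cap\St_{r(q)}(q)$ centered at $q$. Let $\eps>0$ be the minimum of the norm on its boundary, and put $M=K\cap\St_\eps(q)$. Then $M$ is open in $A$, and it is metrizable. The sets $\{x\in M\mid\|x\|\le\delta\}$, for $0<\delta<\eps$, are compact and have intersection $\{q\}$. They therefore form a neighborhood basis of $q$ in $A$.

Let $S$ be the set of corners whose cell, of radius $\eps$, is contained in $M$. It suffices to show that $S$ is a fan and that $M=S_\eps(q)$.

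\emph{Cells of dimension $n$.} Let $\Omega$ be the cell of an $n$-dimensional corner $(a,f)$, and suppose that it meets $M$. It is open in the $n$-skeleton, so $M\cap\Omega$ is open in $M$. By invariance of domain, $M\cap\Omega$ is open in $\Omega$.

It is also closed in $\Omega$. Indeed, let $[a,f,u_j]\in M$ with $u_j\to u\in O_f$. By compactness, a subsequence has a limit in $M$, and by Lemma~\ref{lem:limits}(b) this limit is $[a,f,u]$. Since $\Omega$ is connected, $(a,f)\in S$. In particular, $S$ is nonempty.

\emph{Faces.} Let $(a,f)\in S$, $f=h\circ g$ and $v\in O_g$. We claim that $M$ has exactly one point $y_v=[b,g,v]$ with $a\To_h b$, and that it satisfies $a\to_h b$.

Take $u_j\in O_f$ with $u_j\to\vec h(v)$. A subsequence of $[a,f,u_j]$ has a limit $y_v=(b,s)$ in $M$. By Lemma~\ref{lem:limits}(b), we have $a\to_{h'}b$ with $h'(s)=h(g(t)+v)$. Comparing the entries equal to $0$ or $1$ gives $h'=h$ and $s=g(t)+v$. So $y_v=[b,g,v]$ with $a\to_h b$. Consequently,
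\begin{equation}\label{eq:lim}
[a,f,u]\to y_v\quad\text{as }u\to\vec h(v)\text{ in }O_f .
\end{equation}
Suppose also that $y'=[b',g,v]\in M$ with $a\To_h b'$. By Lemma~\ref{lem:limits}(a), every neighborhood of $y'$ contains points $[a,f,u]$ with $u$ arbitrarily close to $\vec h(v)$. These points lie in the Hausdorff space $M$, so~\eqref{eq:lim} forces $y'=y_v$. This proves the claim.

The map $v\mapsto y_v$ is continuous. Indeed, if $v_j\to v$, use~\eqref{eq:lim} to choose $u_j$ within $1/j$ of $\vec h(v_j)$ such that $[a,f,u_j]$ is within $1/j$ of $y_{v_j}$, for a fixed metric on $M$. Then $[a,f,u_j]\to y_v$, so $y_{v_j}\to y_v$. A star of $y_v$ meets no other cube of the same dimension as $b$. Hence $b$ is a locally constant function of $v$, and it is constant on the convex set $O_g$. So $(b,g)\in S$, and the claim shows that $S$ is a fan.

\emph{The cone is all of $M$.} By density, any $y=[b,g,v]\in M$ is a limit of points of $M$ lying in $n$-cubes. By Lemma~\ref{lem:limits}(b) and~\eqref{eq:change}, we may take these points in the cell of a single corner $(a,h\circ g)$ with $a\to_h b$. This corner has dimension $n$, so it belongs to $S$. The uniqueness in the claim gives $y=y_v$, and therefore $(b,g)\in S$.\qed
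\end{proof}

\end{document}
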